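# A maximum entropy principle for all symmetric convex bodies, with optimal error terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every convex body $K\subset\mathbb R^n$ invariant under permutations and sign changes of the coordinates, we attach an explicit maximum entropy law $\nu_K$ on $\mathbb R$. We prove that $\log|K|=n\,h(\nu_K)+O(n^{1/5})$. Any $k$ coordinates of a uniform point of $K$ are within relative entropy $O(k/\sqrt n)$ of being independent, and each coordinate is within total variation $O(n^{-2/5})$ of $\nu_K$. The constants are universal and all three exponents are optimal. We deduce a conditional limit theorem for an arbitrary pair of symmetric norms, and we characterize the sequences of symmetric bodies that satisfy Sanov's theorem.

## 1. Introduction

Call a set or function on $\mathbb R^n$ *symmetric* if it is invariant under permutations and sign changes of the coordinates. We write $|\cdot|$ for volume, $h$ for differential entropy, $H$ for Shannon entropy and $D$ for relative entropy. Throughout, $n\ge2$, and $c,C$ are positive universal constants.

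### Previous results

A few coordinates of a random point on an $\ell^p$ sphere are nearly independent generalized Gaussians [DF, RR]. Kim and Ramanan [KR] proved a Sanov-type large deviation principle (LDP) for the empirical measure of the coordinates. They deduced that conditioning on a small $\ell^q$ norm, $q<p$, makes the point look like a random point of an $\ell^q$ sphere. Their proof uses a representation by independent variables that is special to $\ell^p$.

This theory has since been extended one family of norms at a time; see the survey [Pr].

* For **Orlicz balls**, volume asymptotics are in [KP, BW], independence of coordinates in [JP, BW], and the LDP and conditional limit theorem in [FP].
* For **Lorentz balls** $\ell_{q,p}^n$, the case $p=1$ is in [KPS]. Matzberger and Prochno [MP] recently treated $1<p<q<\infty$. They obtained the LDP, the log-volume up to $o(n)$, and the limit law of a fixed number of coordinates.
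* For a **general symmetric body**, the best volume estimate I know determines $|K|^{1/n}$ up to a constant factor [Lo, Sch]. This is an error $O(n)$ in $\log|K|$.

Approximate independence of a few coordinates is known more generally. A weak form follows from spectral gap bounds [Kl, BKL], and Arnese and Lacker [AL] treat typical low-dimensional marginals of log-concave measures.

### New results

We treat all symmetric norms at once, in fixed dimension and with no regularity assumptions.

For $x\in\mathbb R^n$, let $x_1^*\ge\dots\ge x_n^*$ be the ordered moduli of the coordinates, and put $x_{n+1}^*=0$. The *gaps* of $x$ are $g_j(x)=x_j^*-x_{j+1}^*$.

Let $f$ be a symmetric log-concave probability density, taken upper semicontinuous. Let $m=m(f)$ be the unique maximizer of
$$f(x)\prod_{j=1}^n g_j(x)\qquad\text{over }x_1\ge\dots\ge x_n\ge0 .$$
Let $\nu_f$ spread mass $1/(2n)$ uniformly over each of the $2n$ intervals $\pm[m_{j+1},m_j]$, where $m_{n+1}=0$. Then
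$$h(\nu_f)=\frac1n\sum_{j=1}^n\log\big(2n\,g_j(m)\big).$$
When $f$ is uniform on a symmetric convex body $K$, we write $m(K)$ and $\nu_K$. Thus $\nu_K$ is the equal-mass histogram of largest entropy whose breakpoints form a point of $K$.

By a *Lorentz ball* we mean the unit ball of a norm $\sum c_ix_i^*$ with $c_1\ge\dots\ge c_n\ge0$. Let $M(m)$ be the convex hull of the signed permutations of $m$.

**Theorem A (structure and volume).** For every symmetric convex body $K\subset\mathbb R^n$ there is a Lorentz ball $\Lambda$ such that
$$M(m(K))\subset K\subset\Lambda,\qquad |\Lambda|=e^{nh(\nu_K)}\le e^{Cn^{1/5}}\,|M(m(K))|.$$
In particular, $0\le nh(\nu_K)-\log|K|\le Cn^{1/5}$.

**Theorem B (universal Poincaré–Maxwell–Borel lemma).** Let $X$ have a symmetric log-concave density $f$ on $\mathbb R^n$, and let $\mu_k$ be the law of $(X_1,\dots,X_k)$. For all $1\le k\le n$,
$$D(\mu_k\,\|\,\mu_1^{\otimes k})\le \frac{Ck}{\sqrt n},\qquad d_{TV}(\mu_1,\nu_f)\le Cn^{-2/5}.$$

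By Pinsker's inequality,
$$d_{TV}(\mu_k,\nu_f^{\otimes k})\le\varepsilon_{k,n}:=C\big(k^{1/2}n^{-1/4}+kn^{-2/5}\big).\tag{1}$$
Lemma 9 below shows that (1) also holds for the cone measure on $\partial K$, with $\nu_f=\nu_K$.

**Corollary C (conditional limit theorem).** Let $K,L\subset\mathbb R^n$ be symmetric convex bodies, let $X$ be uniform on $K$, and let $t>0$. Then
$$\big|\log\mathbb P(\|X\|_L\le t)-n\big(h(\nu_{K\cap tL})-h(\nu_K)\big)\big|\le Cn^{1/5}.$$
Given $\|X\|_L\le t$, the law of $(X_1,\dots,X_k)$ is within total variation $\varepsilon_{k,n}$ of $\nu_{K\cap tL}^{\otimes k}$. Moreover,
$$\nu_{K\cap tL}=\nu_{tL}\iff t\le 1/\|m(L)\|_K,\qquad \nu_{K\cap tL}=\nu_K\iff t\ge\|m(K)\|_L .$$

In the first regime, the conditioned coordinates are within $2\varepsilon_{k,n}$ of those of a uniform point of $tL$. So the Kim–Ramanan phenomenon holds for the balls of any two symmetric norms. It holds in total variation, for growing $k$, and without enlarging the conditioning event.

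**Theorem D (optimality).** Let $\mu_k$ refer to the uniform measure on $K$.

1. For all large $n$, some symmetric convex body has $nh(\nu_K)-\log|K|\ge cn^{1/5}$.
2. For all large $n$, some symmetric convex body has $d_{TV}(\mu_1,\nu_K)\ge cn^{-2/5}$.
3. Let $K=\{\|x\|_\infty+\|x\|_1/n\le1\}$. If $k\le n$ and $k/\sqrt n\to\infty$, the total variation distance from $\mu_k$ to the set of all product measures tends to $1$.

Thus $k=o(\sqrt n)$ is exactly the range in which the coordinates of every symmetric body are asymptotically independent.

For the last result, put $\mathcal L_x=\frac1n\sum_i\delta_{x_i}$. Let $K_n\subset\mathbb R^n$ be symmetric convex bodies, scaled so that $\alpha^{-1}\le\|(1,\dots,1)\|_{K_n}\le\alpha$ for a fixed $\alpha$. By symmetry and convexity,
$$[-1/\alpha,1/\alpha]^n\subset K_n\subset\{\|x\|_1\le\alpha n\}.\tag{2}$$
So the sets $\mathcal C_n=\{\mathcal L_x:x\in K_n\}$ lie in the space $\mathcal P_\alpha$ of laws with first absolute moment at most $\alpha$. This space is compact and metrizable in the weak topology. We set $h(\nu)=-\infty$ if $\nu$ has no density.

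**Theorem E (Sanov's theorem).** Let $X^{(n)}$ be uniform on $K_n$, or distributed by the cone measure on $\partial K_n$. Then $\mathcal L_{X^{(n)}}$ satisfies an LDP at speed $n$ if and only if $\mathcal C_n$ converges in the Hausdorff metric to a compact set $\mathcal C$. In that case:

* $h$ has a unique maximizer $\nu_*$ on $\mathcal C$;
* the rate function is $h(\nu_*)-h(\nu)$ on $\mathcal C$, and $+\infty$ elsewhere;
* $|K_n|^{1/n}\to e^{h(\nu_*)}$, and $\nu_{K_n}\to\nu_*$ in total variation.

The condition always holds along a subsequence. It holds along the whole sequence for the discretizations of any rearrangement-invariant norm (Section 6).

For a fixed $\ell^p$ or Orlicz norm, the papers cited above give finer estimates than Theorems A and B. Theorem D shows that our bounds cannot be improved in general.

### Sources of the method

Maximizing a product to find a supporting functional is Lozanovskii's idea [Lo]. We apply it to gaps, the coordinates used for Lorentz balls in [KPS]. Exponential maximum entropy models for polyhedra appear in [BR]. The main new step is a volume bound for $M(m)$, proved by duality and multiscale quantization. It is in the spirit of the link between entropy and small ball probabilities [KL]. The exponent $1/5$ is familiar from log-concave density estimation [KS]. Theorem B also uses a variance inequality of Klartag [Kl].

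## 2. The tangent Lorentz norm

Inequalities between vectors are coordinatewise. The map $x\mapsto g(x)$ sends Lebesgue measure on $\mathbb R^n$ to $2^nn!$ times Lebesgue measure on $\mathbb R_+^n$. Put
$$S_k(x)=x_1^*+\dots+x_k^*,\qquad \Gamma=(\min(j,k))_{j,k\le n},$$
so that $S(x)=\Gamma g(x)$. We use the classical identity
$$M(m)=\{x:S(x)\le S(m)\}.\tag{3}$$
Indeed, the right side is symmetric, convex and contains $m$. By summation by parts, its support function at $y$ is at most $\sum y_i^*m_i^*$, which is the support function of $M(m)$.

A *weight* is a vector $w=\Gamma b$ with $b\ge0$ and $b\neq0$. We extend it to the concave nondecreasing function $w(s)=\sum_kb_k\min(s,k)$ on $[0,\infty)$. For every $R>0$,
$$\sum_{k\ge R}b_k\le w(R)/R.\tag{4}$$
With $N_t(x)=\#\{i:|x_i|>t\}$, define
$$\|x\|_w=\langle w,g(x)\rangle=\langle b,S(x)\rangle=\int_0^\infty w(N_t(x))\,dt,\qquad \Lambda_w=\{\|x\|_w\le n\}.$$
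The sets $\Lambda_w$ are exactly the Lorentz balls. Put $\omega_n=\log(n!\,e^n/n^n)$, which lies in $[0,1+\frac12\log n]$. Integration in gap coordinates gives
$$|\Lambda_w|=\prod_j\frac{2n}{w_j},\qquad \int e^{-\|x\|_w}dx=e^{\omega_n-n}|\Lambda_w|.\tag{5}$$

**Lemma 1.** The maximizer $m=m(f)$ exists, is unique and has positive gaps. The vector $w_j=1/g_j(m)$ is a weight, $|\Lambda_w|=e^{nh(\nu_f)}$, and
$$f(m)\mathbf 1_{M(m)}(x)\le f(x)\le f(m)\,e^{\,n-\|x\|_w}.\tag{6}$$

*Proof.* The maximum is attained because $f$ is upper semicontinuous and decays exponentially. It is positive, and uniqueness follows from strict concavity of $\sum\log g_j$.

Take any $x$ with $f(x)>0$. For small $\theta>0$, the point $(1-\theta)m+\theta x$ has positive decreasing coordinates. Its value of $\log f$ is at least $(1-\theta)\log f(m)+\theta\log f(x)$. Using maximality of $m$ and differentiating at $\theta=0$, we get
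$$\log f(x)-\log f(m)+\sum_jw_j(x_j-x_{j+1})\le n,\qquad x_{n+1}=0.\tag{7}$$
The sum equals $\sum c_ix_i$, where $c_i=w_i-w_{i-1}$ and $w_0=0$. At $x=m$ it equals $n$.

Apply (7) to $m$ with two adjacent coordinates swapped, and to $m$ with its last sign changed. This gives $c_1\ge\dots\ge c_n\ge0$. Hence $w=\Gamma b$ with $b_k=c_k-c_{k+1}\ge0$, where $c_{n+1}=0$.

Applying (7) to $x^*$ gives the upper bound in (6). The lower bound follows from symmetry and log-concavity, and the volume formula from (5). ∎

## 3. Proof of Theorem A

Let $A$ be a matrix with $n$ columns and positive entries. For $y>0$ put
$$P(y)=\{g\ge0:Ag\le y\},\qquad F(y)=\log|P(y)|.$$
The function $F$ is finite and nondecreasing. It is concave by the Brunn–Minkowski inequality.

**Lemma 2.** Let $Z$ be a random vector in $(0,\infty)^n$ with finite entropy. Let $Y=Y(Z)$ be countably valued and integrable, with $AZ\le Y$. Then $h(Z)\le H(Y)+F(\mathbb EY)$.

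*Proof.* Let $p$ be the mass function of $Y$, and let $b$ be a supergradient of $F$ at $\mathbb EY$. Define
$$q(z)=p(Y(z))\exp\big(-F(\mathbb EY)-\langle b,Y(z)-\mathbb EY\rangle\big).$$
Then $q(z)\le p(Y(z))/|P(Y(z))|$. Since $\{z:Y(z)=y\}\subset P(y)$, we have $\int q\le1$. Gibbs' inequality $h(Z)\le-\mathbb E\log q(Z)$ gives the claim. ∎

**Lemma 3.** Let $\xi$ have standard deviation $\sigma>0$. Let $\beta\ge0$ and $\tau>0$ satisfy $\beta\sigma\le\tau^2$. There is a countably valued integrable function $\hat\xi\ge\xi$ of $\xi$ with
$$H(\hat\xi)+\beta\,\mathbb E(\hat\xi-\xi)\le C\log(1+\tau).$$

*Proof.* Put $r=\tau(1+\tau)$ and $\epsilon=\sigma/r$. Let $\Xi$ be the integer nearest to $y=(\xi-\mathbb E\xi)/\epsilon$, and set $\hat\xi=\mathbb E\xi+\epsilon(\Xi+\frac12)$. Then $0\le\hat\xi-\xi\le\epsilon$, and $\beta\epsilon\le\tau/(1+\tau)\le\log(1+\tau)$.

Since $|\Xi|\le4y^2$, we have $\mathbb E|\Xi|\le v:=4r^2$. Comparison with the two-sided geometric law of ratio $v/(1+v)$ gives
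$$H(\Xi)\le\log(1+2v)+v\log(1+1/v)\le C\log(1+r)\le2C\log(1+\tau).\qquad∎$$

The next lemma produces the exponent $1/5$.

**Lemma 4.** Let $w=\Gamma b$ be a weight and let $0<\lambda\le1$. Let $Z_1,\dots,Z_n$ be independent, with the standard deviation of $Z_j$ in $(0,\lambda/w_j]$. There is a countably valued integrable $Y=Y(Z)\ge\Gamma Z$ with
$$H(Y)+\mathbb E\langle b,Y-\Gamma Z\rangle\le C(\lambda^2n)^{1/5}+C\log^2n .$$

*Proof.* Let $n'$ be the least power of $2$ with $n'\ge n$, and put $u_0(t)=t/\sqrt{n'}$. For each dyadic interval $J\subset[0,n']$ of length $\ell\ge2$, put $u_J(t)=\operatorname{dist}(t,\mathbb R\setminus J)/\sqrt\ell$.

These $n'$ functions are nonnegative. Their derivatives form the Haar basis of the functions on $[0,n']$ that are constant between consecutive integers. Parseval's identity for $\mathbf 1_{[0,j]}$ and $\mathbf 1_{[0,k]}$ gives
$$\min(j,k)=\sum_Ju_J(j)u_J(k),$$
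where sums over $J$ include the index $0$. Regard each $u_J$ as a vector in $\mathbb R^n$. With $\beta_J=\langle b,u_J\rangle\ge0$ and $\xi_J=\langle Z,u_J\rangle$,
$$w=\sum_J\beta_Ju_J,\qquad \Gamma Z=\sum_J\xi_Ju_J .$$

Let $t_J=\beta_J\sqrt{\operatorname{Var}\xi_J}$. For each nonzero $u_J$, apply Lemma 3 to $\xi_J$ with $\beta=\beta_J$ and $\tau=\sqrt{t_J}+1/n$. Then $Y=\sum\hat\xi_Ju_J\ge\Gamma Z$. By subadditivity of entropy,
$$H(Y)+\mathbb E\langle b,Y-\Gamma Z\rangle\le C+C\sum_J\log(1+\sqrt{t_J}).$$

Since $\beta_Ju_J\le w$, we always have $t_J^2\le\sum_j(\beta_Ju_J(j)/w_j)^2\le n$. So the index $0$ and the $O(\log n)$ intervals with left endpoint $0$ contribute $O(\log^2n)$.

Every other $J$ lies in $[R,2R]$ for some power of two $R<n$. Let $b(J)$ be the sum of $b_k$ over the interior of $J$. On $J$ we have $u_J\le\sqrt\ell$ and $w_j\ge w_R$. Hence
$$t_J\le\lambda\,\ell^{3/2}\,b(J)/w_R .$$
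The interval $[R,2R]$ contains $2^i$ dyadic intervals of length $\ell=R2^{-i}$. By (4), the average of $t_J$ over them is at most
$$\lambda\ell^{3/2}R^{-1}2^{-i}=(\theta2^{-i})^{5/2},\qquad\text{where }\theta=(\lambda^2R)^{1/5}.$$
The function $t\mapsto\log(1+\sqrt t)$ is concave. So all the intervals in $[R,2R]$ together contribute at most
$$\sum_{i\in\mathbb Z}2^i\log\big(1+(\theta2^{-i})^{5/4}\big)\le C\theta .$$
The last bound holds because the terms decay geometrically on both sides of $2^i\approx\theta$. Summing over $R$ finishes the proof. ∎

From now on $E_1,E_2,\dots$ are independent standard exponential variables.

**Proposition 5.** If $m\in\mathbb R^n$ has positive gaps $a_j=g_j(m)$, then
$$|M(m)|\ge e^{-Cn^{1/5}}\prod_j(2na_j).$$

*Proof.* Take $A=\Gamma$ and $y=\Gamma a$. By (3), $|M(m)|=2^nn!\,e^{F(y)}$.

Let $b$ be a supergradient of $F$ at $y$. Monotonicity of $F$ gives $b\ge0$. The identity $F(ty)=F(y)+n\log t$ gives $\langle b,y\rangle=n$. So $w=\Gamma b$ is a weight with $\langle w,a\rangle=n$, and $\prod w_ja_j\le1$ by the AM–GM inequality.

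Let $Z_j=E_j/w_j$. Then
$$h(Z)=n-\sum\log w_j\ge n+\sum\log a_j,\qquad \mathbb E\langle b,\Gamma Z\rangle=n=\langle b,y\rangle .$$
Take $Y$ from Lemma 4 with $\lambda=1$. By Lemma 2 and the supergradient inequality,
$$h(Z)\le H(Y)+F(y)+\langle b,\mathbb EY-y\rangle\le F(y)+Cn^{1/5}.$$
Since $n!\,e^n\ge n^n$, the claim follows. ∎

*Proof of Theorem A.* For $f=\mathbf 1_K/|K|$, (6) gives $M(m)\subset K\subset\Lambda_w$. Now apply Proposition 5. ∎

By (5) and AM–GM, every Lorentz ball containing $m(K)$ has volume at least $e^{nh(\nu_K)}$. So $\Lambda_w$ has the least volume among Lorentz balls containing $K$.

## 4. Proof of Theorem B

**Lemma 6.** If $X$ has a symmetric log-concave density, then $\operatorname{Var}N_t(X)\le n$ for all $t>0$.

*Proof.* Let $U$ be uniform on a convex body invariant under sign changes, and let $\phi_i$ be even, bounded and continuous. Klartag's inequality [Kl, Corollary 4(ii)] gives
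$$\operatorname{Var}\sum_i\phi_i(U_i)\le\sum_i(\sup\phi_i-\inf\phi_i)^2 .$$
Put $V=\log(f(0)/f)\ge0$. Apply the inequality to the body
$$\{(x,y)\in\mathbb R^n\times\mathbb R^d:\ V(x)/d+\|y\|_\infty\le1\},$$
with $\phi_i=0$ for the last $d$ coordinates. The $x$-marginal has density proportional to $(1-V/d)_+^d$, which tends to $f$ in $L^1$ as $d\to\infty$. Finally, approximate $\mathbf 1_{\{|s|>t\}}$ pointwise by even continuous functions with values in $[0,1]$. ∎

**Lemma 7.** Let $w=\Gamma b$ be a weight. Let $(\zeta_s)_{0<s<n}$ be a measurable family of nonnegative random variables with $\mathbb E\zeta_s=s$ and $\operatorname{Var}\zeta_s\le n$. Then
$$\int_0^n\log\frac{w(s)}{\mathbb Ew(\zeta_s)}\,ds\le C\sqrt n .$$

*Proof.* Put $\sigma=\sqrt n$. Concavity and monotonicity of $w$ give
$$w(\zeta_s)\ge w(s)\min(1,\zeta_s/s).\tag{8}$$
For $s\le\sigma$, the Paley–Zygmund inequality gives $\mathbb P(\zeta_s\ge s/2)\ge s^2/(8\sigma^2)$. The integrand is then at most $\log(16\sigma^2/s^2)$, whose integral over $(0,\sigma)$ is $C\sigma$.

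For $s\ge\sigma$, put $\delta(s)=1-\mathbb Ew(\zeta_s)/w(s)\ge0$. By (8),
$$\delta(s)\le\mathbb E(1-\zeta_s/s)_+\le\sigma/(2s)\le\tfrac12 .$$
So the integrand is at most $2\delta(s)$.

Write $w(s)\delta(s)=\sum_kb_ke_k$, where $e_k=\min(s,k)-\mathbb E\min(\zeta_s,k)$. We have $e_k=\mathbb E(\zeta_s-k)_+$ for $k\ge s$, and $e_k=\mathbb E(k-\zeta_s)_+$ for $k\le s$. In both cases
$$e_k\le\min\big(\sigma,\ \sigma^2/|k-s|\big)\le\sigma^{3/2}|k-s|^{-1/2}.$$
For $k\ge2s$ this gives $e_k\le\sigma^2/s$. For $k\le s/2$, Chebyshev's inequality gives $e_k\le4k\sigma^2/s^2$. In both of these ranges, $e_k\le4\sigma^2s^{-2}\min(s,k)$. In the remaining range, $w(s)\ge w_k/2$. Therefore
$$\delta(s)\le\frac{4\sigma^2}{s^2}+2\sigma^{3/2}\sum_{s/2<k<2s}\frac{b_k}{w_k}|k-s|^{-1/2}.$$
Integrating,
$$\int_\sigma^n\delta(s)\,ds\le4\sigma+8\sigma^{3/2}\sum_{k>\sigma/2}\sqrt k\,\frac{b_k}{w_k}.$$
By (4), the terms with $R\le k<2R$ in the last sum add up to at most $\sqrt{2/R}$. The whole sum is thus at most $C\sigma^{-1/2}$. ∎

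For a nondecreasing function $I:(0,1)\to(0,\infty)$, put $Q_I(u)=\int_u^1dv/I(v)$. Let $\pi_I$ be the law of $Q_I(U)$, with $U$ uniform on $(0,1)$. On $(0,Q_I(0))$, its tail function is $T_I=Q_I^{-1}$ and its density is $\rho_I=I\circ T_I$. Conversely, a law on $(0,\infty)$ with nonincreasing density $\rho$ and tail $T$ equals $\pi_I$ for $I=\rho\circ T^{-1}$.

**Lemma 8.** For any two such functions, $d_{TV}(\pi_I,\pi_J)\le\int_0^1\min(1,|\log(I/J)|)\,du$.

*Proof.* Suppose first that $I\le J$. Then $T_I\ge T_J$. So wherever $T_J>0$,
$$\rho_I\ge I(T_J)=\rho_J\cdot(I/J)(T_J).$$
Hence $d_{TV}=\int(\rho_J-\rho_I)_+\le\int_0^1(1-I/J)$.

In general, compare both functions with $\max(I,J)$. This gives the bound $\int_0^1|I-J|/\max(I,J)$, which implies the claim. ∎

*Proof of Theorem B.* Take $m$ and $w$ from Lemma 1. Let $\rho$ and $T$ be the density and tail function of $|X_1|$. The density $\rho$ is nonincreasing, because $X_1$ is even and log-concave. Integrals in $t$ are taken over $\{t>0:T(t)>0\}$. Define
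$$\tilde\rho(t)=\frac1n\mathbb E\,w(N_t(X)),\qquad I_*(u)=\frac1n w(\lceil nu\rceil).$$
Then $\nu_f$ is the symmetrization of $\pi_{I_*}$, and
$$h(\nu_f)=\log2-\int_0^1\log I_*=\log2-\int\rho\log I_*(T).$$

Since $\mathbb EN_t(X)=nT(t)$, Jensen's inequality gives $\tilde\rho\le I_*(T)$. Also
$$\int_0^n\log\frac{w(\lceil s\rceil)}{w(s)}\,ds\le\int_0^n\log\frac{\lceil s\rceil}{s}\,ds=\omega_n .$$
Substituting $s=nT(t)$ and using Lemmas 6 and 7, we obtain
$$\Delta:=\int\rho\log\frac{I_*(T)}{\tilde\rho}\le\frac C{\sqrt n}.\tag{9}$$

By (6) and Proposition 5, $f(m)\le1/|M(m)|\le\exp(-nh(\nu_f)+Cn^{1/5})$. Also $\mathbb E\|X\|_w=n\int\tilde\rho$. The upper bound in (6) therefore yields
$$h(X)\ge nh(\nu_f)+n\Big(\int\tilde\rho-1\Big)-Cn^{1/5}.\tag{10}$$

*Independence.* Since $\rho\log(\tilde\rho/\rho)\le\tilde\rho-\rho$,
$$h(X_1)=\log2-\int\rho\log\rho\le h(\nu_f)+\Delta+\int\tilde\rho-1 .$$
Together with (9) and (10), this gives $nh(X_1)-h(X)\le C\sqrt n$.

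By exchangeability, $h(X_k\mid X_1,\dots,X_{k-1})$ is nonincreasing in $k$. Hence $h(\mu_k)\ge\frac knh(X)$, and
$$D(\mu_k\|\mu_1^{\otimes k})=kh(X_1)-h(\mu_k)\le Ck/\sqrt n .$$

*The marginal.* Let $\phi$ be bounded and measurable on $[0,\infty)$. Put $X_i'=\operatorname{sgn}(X_i)\int_0^{|X_i|}e^\phi$. Then
$$h(X')=h(X)+n\int\phi\rho,\qquad \mathbb E\|X'\|_w=n\int e^\phi\tilde\rho .$$
Gibbs' inequality and (5) give $h(X')\le nh(\nu_f)+\omega_n-n+\mathbb E\|X'\|_w$. Combining this with (10),
$$\int\big(\phi\rho-(e^\phi-1)\tilde\rho\big)\le Cn^{-4/5}.$$

Put $y=\log(\tilde\rho/\rho)$, and let $\phi$ be $-y$ truncated to $[-r,r]$. By concavity in $\phi$, the integrand is nonnegative and nondecreasing in $r$. Letting $r\to\infty$ gives
$$\int\rho\,(e^y-1-y)\le Cn^{-4/5}.$$
Since $e^y-1-y\ge\min(1,y^2)/e$, the Cauchy–Schwarz inequality gives $\int\rho\min(1,|y|)\le Cn^{-2/5}$. By Lemma 8 and (9),
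$$d_{TV}(\mu_1,\nu_f)\le\int\rho\min\Big(1,\Big|\log\frac{I_*(T)}\rho\Big|\Big)\le\Delta+\int\rho\min(1,|y|)\le Cn^{-2/5}.\qquad∎$$

*Proof of Corollary C.* The conditional law is uniform on the symmetric convex body $K\cap tL$, so Theorem A and (1) apply. By uniqueness of the maximizer, $m(K\cap tL)=m(tL)$ if and only if $t\,m(L)\in K$. Likewise, $m(K\cap tL)=m(K)$ if and only if $m(K)\in tL$. The point $m$ and its histogram determine each other. ∎

**Lemma 9.** Let $X$ be uniform on a symmetric convex body $K$. Choose an index $i$ uniformly and independently, and increase $|X_i|$ until the point reaches $\partial K$. The resulting point is distributed by the cone measure.

*Proof.* Let $\mathbf n(x)$ be the outer unit normal. By sign symmetry, $x_i\mathbf n_i(x)\ge0$. For fixed $i$, the map collapses a segment of length $|x_i|$ onto $x\in\partial K$, and the projection of $\partial K$ along $e_i$ has Jacobian $|\mathbf n_i|$. So the image has surface density $x_i\mathbf n_i(x)/|K|$. The average over $i$ is $\langle x,\mathbf n(x)\rangle/(n|K|)$, the density of the cone measure. ∎

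Under this coupling, the first $k$ coordinates agree with probability at least $1-k/n$. The two empirical measures differ by at most $1/n$ in total variation.

## 5. Proof of Theorem D

Let $n$ be large. For parts 1 and 2, take $b_1=n$, $b_k=1/n$ for $2\le k\le n/2$, and $b_k=0$ otherwise. Then $w=\Gamma b$ satisfies $n\le w_j\le2n$. Let $m$ be the positive decreasing vector with gaps $a_j=1/w_j$. Put
$$s=\Gamma a,\qquad \Psi(x)=\sum_kb_k\,(S_k(x)-s_k)_+ .$$
By AM–GM, every symmetric convex body with $m\in K\subset\Lambda_w$ has $m(K)=m$.

We claim that, for a universal $c_0>0$ and all $y\ge0$,
$$|\{\Psi\le y\}|\le e^{2y-c_0n^{1/5}}|\Lambda_w|.\tag{11}$$
Let $Z_j=a_jE_j$ and $W=\Gamma(a-Z)$. On the event $\sum b_k(-W_k)_+\le y$,
$$\langle w,Z\rangle=n-\langle b,W\rangle\le n+2y-\sum b_k|W_k| .$$
The density of $Z$ is $e^{-\langle w,z\rangle}\prod w_j$. Hence
$$|\{\Psi\le y\}|\le e^{\omega_n+2y}\,|\Lambda_w|\;\mathbb E\,e^{-\sum b_k|W_k|}.$$

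Put $\ell=\lceil5n^{4/5}\rceil$. Choose $\lfloor n/(6\ell)\rfloor$ disjoint blocks of $3\ell$ consecutive integers in $[1,n/2]$. For a block $B$ with first third $B'$, let
$$\eta_B=\frac1n\sum_{k\in B'}(2W_{k+\ell}-W_k-W_{k+2\ell}).$$
Then $|\eta_B|\le2\sum_{k\in B}b_k|W_k|$. The identity
$$2\min(j,k+\ell)-\min(j,k)-\min(j,k+2\ell)=(\ell-|j-k-\ell|)_+$$
shows that $\eta_B=\frac1n\sum_{j\in B}\gamma_j(a_j-Z_j)$, with $\sum\gamma_j=\ell^3$. So the $\eta_B$ are independent and log-concave. By Cauchy–Schwarz, $\operatorname{Var}\eta_B\ge\ell^5/(12n^4)\ge256$.

A log-concave density on $\mathbb R$ is bounded by the reciprocal of its standard deviation [LV, Lemma 5.5]. Thus $\mathbb Ee^{-|\eta_B|/2}\le1/4$. Multiplying over the blocks proves (11).

**Part 1.** Take $K=M(m)\subset\{\Psi=0\}$, and use (11) with $y=0$.

**Part 2.** Take
$$K=\Lambda_w\cap\{\Psi+\kappa S_n\le\kappa s_n\},\qquad \kappa=\kappa_0n^{-2/5}.$$
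This is a symmetric convex body containing $m$. We first show that, for a suitable constant $\kappa_0$,
$$|K|\ge e^{-c_0n^{1/5}/4}|\Lambda_w|.\tag{12}$$

Let $0<\lambda\le1$, $\theta=\lambda n^{-7/5}$ and $q=\lfloor n/4\rfloor$. Put $\delta_j=\theta$ for $n-2q<j\le n-q$, $\delta_j=-\theta$ for $j>n-q$, and $\delta_j=0$ otherwise. Then
$$(\Gamma\delta)_k=0\ \text{ for }k\le n/2,\qquad(\Gamma\delta)_n=-\theta q^2,\qquad\langle w,\delta\rangle=\langle b,\Gamma\delta\rangle=0 .$$
Let $Z_j'=(a_j+\delta_j)E_j$. Since $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$,
$$h(Z')\ge n+\sum\log a_j-4\lambda^2n^{1/5}.$$

Apply Lemma 4 to $\lambda Z'/2$ and rescale. This gives $Y\ge\Gamma Z'$ with
$$H(Y)\le C\lambda^{2/5}n^{1/5}+C\log^2n,\qquad\mathbb E\langle b,Y-\Gamma Z'\rangle\le C_\lambda n^{1/5}.$$
Append to $Y$ the integers $\lceil\langle w,Z'\rangle\rceil$ and $\lceil(\Gamma Z')_n\rceil$. They are positive with mean $O(n)$, so they have entropy $O(\log n)$. Apply Lemma 2, with the two corresponding rows appended to $\Gamma$. It shows that the set
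$$G=\{x:\ S(x)\le\mathbb EY,\ \ \|x\|_w\le n+1,\ \ S_n(x)\le s_n-\theta q^2+1\}$$
has volume at least $|\Lambda_w|\exp(-C\lambda^{2/5}n^{1/5}-C\log^2n)$.

On $G$ we have $\Psi\le C_\lambda n^{1/5}$ and $s_n-S_n\ge\lambda n^{3/5}/20$. With $\kappa_0=20C_\lambda/\lambda$, it follows that $\frac n{n+1}G\subset K$. Fixing $\lambda$ small enough proves (12).

Now let $X$ be uniform on $K$. By (11) and (12), $\mathbb P(\Psi(X)\le c_0n^{1/5}/4)\le\frac12$. Hence
$$\frac{s_n}n-\mathbb E|X_1|\ge\frac{\mathbb E\Psi(X)}{\kappa n}\ge cn^{-2/5}.$$
On the other hand, $\int|t|\,d\nu_K=s_n/n-m_1/(2n)$. Both laws are supported in $[-1,1]$, because $\|x\|_w\ge nx_1^*$. Therefore $d_{TV}(\mu_1,\nu_K)\ge cn^{-2/5}$.

**Part 3.** Here $K=\Lambda_w$ with $w_j=n+j$. The gaps of a uniform point $X$ are uniform on a simplex. So we may write
$$g_j(X)=\frac{nE_j}{(n+j)\Sigma},\qquad\Sigma=E_1+\dots+E_{n+1}.$$
Then
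$$X_1^*-\log2=\frac n\Sigma\Big[\sum_{j\le n}E_j\Big(\frac1{n+j}-\frac{\log2}n\Big)-\frac{\log 2}{n}E_{n+1}\Big].$$
The bracket has mean $O(1/n)$. By the central limit theorem, $\sqrt n(X_1^*-\log2)$ converges in law to a centered Gaussian $\mathcal G$ with variance $\int_0^1(\frac1{1+u}-\log2)^2du>0$.

Put $k'=\lfloor k/2\rfloor$, $U=\max_{i\le k'}|X_i|$ and $U'=\max_{k'<i\le2k'}|X_i|$. The ranks of the $|X_i|$ form a uniform permutation independent of the gaps. The best of $k'$ given ranks has mean $(n+1)/(k'+1)$, and each gap has mean at most $1/(n+1)$. Hence
$$\mathbb E(X_1^*-U)=\mathbb E(X_1^*-U')\le1/k'=o(n^{-1/2}).$$
So $\sqrt n\,(U-\log2,\ U'-\log2)$ converges in law to $(\mathcal G,\mathcal G)$.

Under any product measure, these two statistics are independent. Split $\mathbb R$ into $r$ intervals of equal $\mathcal G$-probability. Let $p_i,q_i$ be the probabilities that the two statistics fall in the $i$th interval under the product measure. Uniformly over product measures,
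$$1-d_{TV}\le\sum_{i=1}^r\min(1/r,\ p_iq_i)+o(1)\le r^{-1/2}\sum_i\sqrt{p_iq_i}+o(1)\le r^{-1/2}+o(1).$$
Since $r$ is arbitrary, part 3 follows. ∎

## 6. Proof of Theorem E

By Lemma 9, the uniform and cone empirical measures are exponentially equivalent. So it suffices to treat the uniform measure [DZ, Theorem 4.2.13].

Assume first that $\mathcal C_n\to\mathcal C$. Write $v_n(\mathcal A)=|\{x\in K_n:\mathcal L_x\in\mathcal A\}|$. Steps 1 and 2 follow the change of measure scheme used in [MP], with (3) in place of a formula for the norm.

**Step 1: upper bound.** Let $\gamma_\epsilon$ have density $\frac\epsilon2e^{-\epsilon|t|}$. On $\mathcal P_\alpha$ put
$$h_\epsilon(\nu)=\log(2/\epsilon)+\epsilon\alpha-D(\nu\|\gamma_\epsilon).$$
Then $h\le h_\epsilon\le h+\epsilon\alpha$. So $h=\inf_\epsilon h_\epsilon$ is upper semicontinuous and bounded above on $\mathcal P_\alpha$.

For closed $\mathcal A\subset\mathcal P_\alpha$, (2) gives
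$$v_n(\mathcal A)\le(2/\epsilon)^ne^{\epsilon\alpha n}\,\gamma_\epsilon^{\otimes n}(\mathcal L_x\in\mathcal A).$$
The classical Sanov theorem, followed by $\epsilon\to0$, yields $\limsup\frac1n\log v_n(\mathcal A)\le\sup_{\mathcal A}h$. We may intersect $\mathcal A$ with any closed neighbourhood of $\mathcal C$ without changing $v_n(\mathcal A)$ for large $n$. By compactness and upper semicontinuity,
$$\limsup\tfrac1n\log v_n(\mathcal A)\le\sup_{\mathcal A\cap\mathcal C}h .$$

**Step 2: lower bound.** Let $\mathcal A$ be open, and let $\nu\in\mathcal A\cap\mathcal C$ have finite entropy. Choose $x^n\in K_n$ with $\mathcal L_{x^n}\to\nu$. Fix $\theta\in(0,1)$, and fix $\tau$ with $\eta:=\nu(|t|>\tau)\in(0,1)$. Let $\nu'$ be $\nu$ conditioned on $[-\tau,\tau]$ and then dilated by $\theta$. Let $Y\sim\nu'^{\otimes n}$.

Let $Q$ be the nonincreasing quantile function of $\min(|t|,\tau)$ under $\nu$. That of $|t|$ under $\nu'$ is at most $\theta Q$. Weak convergence of laws with uniformly bounded support implies $L^1$ convergence of their quantile functions. So, uniformly in $k$,
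$$\frac{S_k(x^n)}n\ge\int_0^{k/n}Q-o(1),\qquad \frac{S_k(Y)}n\le\theta\int_0^{k/n}Q+o_{\mathbb P}(1).$$
With probability tending to $1$, this gives $S_k(Y)\le S_k(x^n)$ for all $k\ge\eta n/2$.

For large $n$, more than $\eta n/2$ coordinates of $x^n$ exceed $\tau$ in modulus. So $S_k(Y)\le k\tau\le S_k(x^n)$ for the smaller $k$ as well. By (3), $Y\in M(x^n)\subset K_n$ with probability tending to $1$.

Suppose $\nu'\in\mathcal A$. The law of large numbers for the log-density of $Y$ then gives $\liminf\frac1n\log v_n(\mathcal A)\ge h(\nu')$. As $\eta\to0$ and $\theta\to1$, we have $\nu'\to\nu$ and $h(\nu')\to h(\nu)$. Therefore
$$\liminf\tfrac1n\log v_n(\mathcal A)\ge\sup_{\mathcal A\cap\mathcal C}h .$$

By (2), $h_*=\max_{\mathcal C}h$ is finite. Steps 1 and 2 give $\frac1n\log|K_n|\to h_*$, and the LDP with rate $h_*-h$ on $\mathcal C$.

**Step 3: the maximizer.** Let $w^n$ be the weight of $K_n$ from Lemma 1, and put $I_n(u)=w^n(\lceil nu\rceil)/n$. By (2) and $K_n\subset\Lambda_{w^n}$, we have $w^n_n\le\alpha n$. Also $\sum_jj/w_j^n=\|m(K_n)\|_1\le\alpha n$, so $w_n^n\ge n/(2\alpha)$. By concavity,
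$$u/(2\alpha)\le I_n(u)\le\alpha.\tag{13}$$

Every subsequence therefore has a further subsequence along which $I_n$ converges, locally uniformly on $(0,1)$, to a concave nondecreasing function $I$. Set $I(1)=I(1-)$. By Theorem A and dominated convergence, $h_*=\log2-\int_0^1\log I$. By Lemma 8, $\nu_{K_n}$ converges in total variation along this subsequence to the symmetrization of $\pi_I$.

Let $\nu\in\mathcal C$ be any maximizer, and let $\rho,T$ be the density and tail of $|t|$ under $\nu$. Choose $x^n\in K_n$ with $\mathcal L_{x^n}\to\nu$. Fatou's lemma, applied to $\int w^n(N_t(x^n))\,dt\le n$, gives $\int_{T>0}I(T)\,dt\le1$. Hence
$$h_*=h(\nu)\le\log2-\int\rho\log\rho\le\log2-\int\rho\log I(T)+\int_{T>0}I(T)-1\le h_* .$$
Equality forces $\nu$ to be even, and $-T'=\rho=I(T)$ almost everywhere on $\{T>0\}$. Thus $Q_I(T(t))=t$ there, and $\nu$ is the symmetrization of $\pi_I$. So the maximizer $\nu_*$ is unique, and the whole sequence $\nu_{K_n}$ converges to it.

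**Step 4: necessity.** Suppose an LDP holds. Steps 1 and 2 apply along subsequences, and rate functions are unique. So all subsequential limits $\mathcal C$ of $\mathcal C_n$ contain the same finite-entropy laws.

These laws are dense in each such $\mathcal C$. Indeed, let $x^n\in K_n$ with $\mathcal L_{x^n}\to\nu$, and let $U^n$ be uniform on the cube in (2). The points $(1-\epsilon)x^n+\epsilon U^n$ lie in $K_n$. Their empirical measures converge in probability to a law with bounded density, and this law tends to $\nu$ as $\epsilon\to0$.

Hence all subsequential limits coincide, and $\mathcal C_n$ converges. ∎

**Rearrangement-invariant norms.** Let $\|\cdot\|_E$ be a rearrangement-invariant Banach function norm on $[0,1]$, in the sense of [BS]. Let $K_n$ be its unit ball restricted to step functions on $n$ equal intervals. Then
$$\mathcal C_n\to\mathcal C=\{\operatorname{Law}(\phi):\|\phi\|_E\le1\}.$$
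Indeed, if $\mathcal L_{x^n}\to\nu$ along a subsequence, the quantile functions converge almost everywhere, and the Fatou property gives $\nu\in\mathcal C$. Conversely, averaging $\phi$ over the $n$ intervals does not increase its norm [BS, Chapter 2], and the averages converge to $\phi$ in $L^1$. Theorem E thus covers all Orlicz, Lorentz and Marcinkiewicz norms, and their sums and intersections.

**Wasserstein topologies.** Suppose $|t|^q$ is uniformly integrable over $\bigcup_n\mathcal C_n$. The weak and $q$-Wasserstein topologies then agree on the closure of this set, so the LDP holds in the latter. For $E=L^p$ and $q<p$, this is the cone measure LDP of [KR].

**The Kim–Ramanan threshold.** By (13), $m_j(K_n)\le2\alpha\log(en/j)$. So in Theorem E, all empirical moments of $m(K_n)$ converge to the absolute moments of $\nu_*$. Now take $K=\{\|x\|_p^p\le n\}$ and $L=\{\|x\|_q^q\le n\}$, with $q<p$. The limit law for $L$ has density proportional to $e^{-|t|^q/q}$. Hence the threshold in Corollary C satisfies
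$$\|m(L)\|_K^{-q}\ \longrightarrow\ \frac1q\left(\frac{\Gamma(1/q)}{\Gamma((p+1)/q)}\right)^{q/p},$$
where $\Gamma$ now denotes Euler's function. This is the constant $\beta_{p,q}$ of [KR].
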